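\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\down}{{\downarrow}}
\newcommand{\meet}{\land}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Space-Efficient Lattices from a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a lattice, any two elements have a greatest lower bound (meet) and a least
upper bound (join). Munro, Sandlund, and Sinnamon proved that a lattice on $n$
elements can be stored in $O(n^{3/2})$ words, after $O(n^2)$ preprocessing time,
so that order tests take constant time and meets and joins take $O(n^{3/4})$ time.

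We give a simpler proof of this theorem. One splitting rule turns the lattice
into a tree of depth at most two. A meet query is a recursion over this tree, an
order test follows one branch of it, and all of the stored data is computed from
one identity. The same argument gives their space-time tradeoff.
\end{abstract}

\section{Introduction}

A lattice is a partially-ordered set in which any two elements have a greatest
lower bound, their \emph{meet}, and a least upper bound, their \emph{join}. The
problem considered here is to store a finite lattice compactly while still being
able to compare elements and to find meets and joins quickly.

There are $2^{\Theta(n^{3/2})}$ lattices on $n$ elements. The lower bound is due
to Klotz and Lucht~\cite{KL71} and the upper bound to Kleitman and
Winston~\cite{KW80}. A representation therefore needs $\Omega(n^{3/2})$ bits in
the worst case. A table of all answers is much larger than this. The graph of
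covering relations is small enough, up to a logarithmic factor, but is slow to
search.

Talamo and Vocca~\cite{TV97,TV99} proposed cutting a lattice into blocks and
replacing a query element by its representative in each block. Munro, Sandlund,
and Sinnamon~\cite{MSS20} found an error in that work. They then used the block
idea to obtain a correct structure with $O(n^{3/2})$ words of space, constant-time
order tests, and $O(n^{3/4})$-time meets and joins. We know of no other proof of
their theorem.

Their structure has principal and residual blocks, principal and residual
subblocks, and five kinds of stored data. Order testing is solved first, in three
cases. Two further procedures, each with its own correctness proof, then collect
candidates for the meet and compare them by order tests. Our aim is to show that
most of this apparatus can be removed.

\section{Contributions}

We reprove the main theorem of~\cite{MSS20} (Theorem~\ref{thm:main}) and its
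space-time tradeoff (Corollary~\ref{cor:tradeoff}) with the same bounds. The
construction is deterministic and all bounds are worst-case. The only result used
without proof is the existence of constant-time static dictionaries.

Several ideas are inherited. Greedily removing large downsets and passing to
representatives go back to~\cite{TV97,TV99}. The form of the greedy rule used
here, and the plan of applying it twice and tabulating the small pieces, are
from~\cite{MSS20}. The simplification comes from two changes.
\begin{itemize}
\item \textbf{There are no residual blocks.} Every element left over by the
greedy rule becomes a block by itself. This can create a linear number of blocks,
but each downset reaches only a few, so we store only the representatives that
exist. All blocks are then treated alike, and no separate structure is needed for
order testing.
\item \textbf{Meets are found without order tests.} Once the elements are numbered
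along a linear extension, a meet is the largest integer in the intersection of two
downsets. This observation is familiar from lowest common ancestors in acyclic
graphs~\cite{BFPSS05}, and it appears in the preprocessing of~\cite{MSS20}. We
base the query on it. A maximum can be taken part by part over any partition, so
one recurrence replaces both meet procedures and their correctness proofs.
\end{itemize}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:block} constructs the
tree of blocks. Section~\ref{sec:order} lists the stored data and answers order
tests. Section~\ref{sec:meet} treats meets, joins, and preprocessing.

\section{Preliminaries}
\label{sec:prelim}

As in~\cite{MSS20}, we allow \emph{partial lattices}: two elements are required to
have a meet only if they have a common lower bound, and a join only if they have a
common upper bound. A query reports when the meet or join does not exist. The
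\emph{downset} of $x$ is $\down x=\{u : u\le x\}$. We say that $x$ \emph{covers}
$u$ if $u<x$ and no element lies strictly between them. The input $L$ is given by
its \emph{transitive reduction graph} (TRG), whose edges are the covering pairs.

Joins are meets in the reversed order, so a second copy of the structure will
handle them. We may assume that $L$ has a top element, since adding one changes no
meet of the original elements. Let $n=|L|$.

Label the elements $1,\dots,n$ by a topological sort of the TRG, so that $u$ has a
smaller label than $x$ whenever $u<x$. Between elements, the symbols $\le$ and $<$
always denote the lattice order, while $\max$ and ``earlier'' always refer to
labels. We put $\max\emptyset=0$ and let $0$ stand for ``does not exist''. Then
\begin{equation}\label{eq:max}
x\meet y=\max(\down x\cap\down y).
\end{equation}

The model is a word RAM with $\Theta(\log n)$-bit words, and space is counted in
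words. We use the following result of Hagerup, Miltersen, and Pagh~\cite{HMP01}.
Given $N$ keys from a universe of size $N^{O(1)}$, each carrying one word of data,
a dictionary with constant worst-case lookup time can be built deterministically
in $O(N\log N)$ time and $O(N)$ space.

The next bound is well known~\cite{KL71}. It is needed only for preprocessing.

\begin{lemma}\label{lem:edges}
Any $s$ elements of $L$ span $O(s^{3/2})$ edges of the TRG.
\end{lemma}
\begin{proof}
If $x$ covers two distinct elements, then $x$ is their join. So a pair of elements
is covered by at most one $x$. Let $d_x$ count the elements covered by $x$ within
the given set. Then $\sum_x d_x(d_x-1)\le s^2$, and hence $\sum_x d_x^2\le 2s^2$.
The Cauchy--Schwarz inequality gives $\sum_x d_x\le\sqrt2\,s^{3/2}$.
\end{proof}

\section{Block Decompositions}
\label{sec:block}

\begin{definition}
A \emph{block} is a set $B\subseteq L$ with a greatest element $h$, its
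\emph{header}, such that $u\in B$ and $u\le v\le h$ imply $v\in B$. The
\emph{representative} of $x\in L$ in $B$ is $x_B=\max(\down x\cap B)$.
\end{definition}

The whole of $L$ is a block, and so is every singleton. Inside a block, an element
can be replaced by its representative.

\begin{lemma}\label{lem:rep}
If $B$ is a block and $x_B\ne0$, then $\down x\cap B=\down x_B\cap B$.
\end{lemma}
\begin{proof}
Let $h$ be the header. Each $u\in\down x\cap B$ satisfies $u\le x\meet h\le h$.
At least one such $u$ exists, so $x\meet h\in B$. Thus $x\meet h$ is the greatest
element of $\down x\cap B$. It therefore equals $x_B$, and the claim follows.
\end{proof}

A block $B$ with header $h$ and $s\ge2$ elements is cut into \emph{parts} as
follows.

\medskip\hrule\medskip
\noindent\textsc{Split}$(B)$:
\begin{enumerate}
\item Let $U=B\setminus\{h\}$.
\item Give each $x\in B\setminus\{h\}$ a turn, in order of increasing label. On its
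turn, if $|\down x\cap U|\ge\sqrt s$, make $\down x\cap U$ a part and delete it
from $U$.
\item Make each element remaining in $U$ a part by itself.
\end{enumerate}
\hrule\medskip

\subsection*{Properties of the Parts}

The parts partition $B\setminus\{h\}$. Since $U$ only shrinks,
\begin{equation}\label{eq:thin}
|\down x\cap U|<\sqrt s\quad\text{at all times after the turn of $x$.}
\end{equation}

\begin{lemma}\label{lem:split}
The parts produced by \textnormal{\textsc{Split}}$(B)$ have the following
properties.
\begin{enumerate}
\item[(a)] Every part is a block.
\item[(b)] For each $x\in B\setminus\{h\}$, fewer than $2\sqrt s$ parts intersect
$\down x$.
\item[(c)] If $x$ lies in a part $P$ and is not its header, then
$|\down x\cap P|<\sqrt s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Singletons are blocks, so let $P$ be made on the turn of $g$. Previous turns
deleted only elements earlier than $g$. Hence $g$ lies in $P$ and is its greatest
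element. Suppose that $u\in P$ and $u\le v\le g$. Then $v\in B\setminus\{h\}$,
because $B$ is a block and $g<h$. A previous turn that deleted $v$ would also have
deleted $u$, so $v\in P$.

(b) Step 2 makes at most $\sqrt s$ parts, since each has at least $\sqrt s$
elements. By~\eqref{eq:thin}, fewer than $\sqrt s$ of the parts from step 3 lie in
$\down x$.

(c) The part $P$ was taken from $U$ on the turn of its header, which comes after
the turn of $x$. Now apply~\eqref{eq:thin}.
\end{proof}

\subsection*{The Block Tree}

Fix a parameter $t$ with $\sqrt n\le t\le n$. The main theorem uses $t=\sqrt n$.
The \emph{block tree} has root $L$. A block with at most $t$ elements is a
\emph{leaf}. Any larger block is \emph{internal}, and its children are the parts
into which \textsc{Split} cuts it.

\begin{lemma}\label{lem:depth}
The block tree has depth at most two. The sizes of its internal blocks sum to at
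most $2n$.
\end{lemma}
\begin{proof}
Let $P$ be a child of the root and let $Q$ be a child of $P$, with header $g$.
Then $Q\subseteq\down g\cap P$, and $g$ is not the header of $P$.
Lemma~\ref{lem:split}(c) gives $|Q|<\sqrt n\le t$, so $Q$ is a leaf. Internal blocks
thus occur only at depths $0$ and $1$, and blocks of the same depth are disjoint.
\end{proof}

\section{A Data Structure for Order Testing}
\label{sec:order}

For elements $x$ and $y$ of a block $B$, define
\[
m_B(x,y)=\max(\down x\cap\down y\cap B).
\]
By~\eqref{eq:max}, $x\meet y=m_L(x,y)$.

\subsection*{Information Stored}

We store the tree and the header of each block. Each element records the blocks
that contain it and its position in each. The rest of the structure, which serves
all queries, has two components.
\begin{itemize}
\item[($\cA$)] For each internal block $B$ and each $x\in B$ other than the header,
a list of the pairs $(P,x_P)$, where $P$ runs over the children of $B$ with
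$x_P\ne0$. One dictionary, keyed by $(x,P)$, holds the entries of all these lists.
A missing key means that $x_P=0$.
\item[($\cB$)] For each leaf $B$, a table of $m_B(x,y)$ for all $x,y\in B$.
\end{itemize}

\subsection*{Testing Whether $x\le y$}

Start at $B=L$. Throughout the test, $x$ and $y$ lie in the current block $B$.

If $B$ is a leaf, then $x\le y$ exactly when $m_B(x,y)=x$, which we read from
($\cB$). If $B$ is internal and $x$ or $y$ is its header, then $x\le y$ exactly
when $y$ is the header. Otherwise, let $P$ be the child containing $x$, and look up
$y_P$ in ($\cA$). By Lemma~\ref{lem:rep}, $x\le y$ exactly when $y_P\ne0$ and
$x\le y_P$. So we answer no if $y_P=0$, and otherwise continue in $P$ with $x$ and
$y_P$. By Lemma~\ref{lem:depth}, the test takes constant time.

\subsection*{Space Complexity}

An element lies in at most three blocks. In an internal block it has at most one
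list, of length less than $2\sqrt n$ by Lemma~\ref{lem:split}(b). In a leaf it has
one table row, of length at most $t$. The total space is $O(nt)$.

\section{Finding Meets and Joins}
\label{sec:meet}

\subsection*{Finding the Meet}

We compute $x\meet y$ by calling the following procedure with $B=L$.

\medskip\hrule\medskip
\noindent\textsc{Meet}$(B,x,y)$: Given $x,y\in B$, return $m_B(x,y)$.
\begin{enumerate}
\item If $B$ is a leaf, return the entry in ($\cB$).
\item If one of $x$ and $y$ is the header of $B$, return the other.
\item Otherwise, run through the list of $x$ in $B$, looking up $y_P$ for each child
$P$ on it. Return the maximum of $\textsc{Meet}(P,x_P,y_P)$ over those $P$ with
$y_P\ne0$.
\end{enumerate}
\hrule\medskip

\subsection*{Correctness}

Steps 1 and 2 follow from the definition of $m_B$. In step 3, the set
$\down x\cap\down y\cap B$ does not contain the header, so it is divided among the
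children of $B$. Its share in a child $P$ is empty if $x_P=0$ or $y_P=0$. Otherwise
that share is $\down x_P\cap\down y_P\cap P$, by Lemma~\ref{lem:rep}. Hence
\[
m_B(x,y)=\max\{\,m_P(x_P,y_P) : \text{$P$ a child of $B$},\ x_P\ne0,\ y_P\ne0\,\},
\]
and the procedure is correct by induction on the tree.

\subsection*{Time Analysis}

A query calls each block at most once. Charge the constant cost of a call on a leaf
to its parent. (If the root is a leaf, the query takes constant time.) By
Lemma~\ref{lem:split}(b), an internal block of size $s$ then costs $O(\sqrt s)$.
Such a block has $s>t$, so $\sqrt s\le s/\sqrt t$. By Lemma~\ref{lem:depth}, the
costs sum to $O(n/\sqrt t)$.

\subsection*{Preprocessing}

The topological sort takes $O(n^{3/2})$ time by Lemma~\ref{lem:edges}. We build the
tree from the root down. Each block receives from its parent its elements, in label
order, and the TRG edges between them. A block $B$ of size $s$ has $O(s^{3/2})$ such
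edges.

For $x\in B$, let $C(x)$ be the set of elements of $B$ covered by $x$. If $u\in B$
and $u<x$, then $x$ covers some $v\ge u$, and $v\in B$ because $B$ is a block.
Therefore
\begin{equation}\label{eq:cover}
\down x\cap B=\{x\}\cup\bigcup_{v\in C(x)}(\down v\cap B).
\end{equation}
Everything is computed from this identity, in passes over $B$ in label order. Lists
are merged in time linear in their total length, using a scratch array whose
touched entries are reset after each merge.
\begin{itemize}
\item \emph{The parts.} Intersect~\eqref{eq:cover} with $U$. At the end of the turn
of each $v$, save the set $\down v\cap U$, which has fewer than $\sqrt s$ elements
by~\eqref{eq:thin}. On the turn of $x$, obtain $\down x\cap U$ by merging $\{x\}$
with the sets saved for $v\in C(x)$ and dropping the elements no longer in $U$. This
costs $O(\sqrt s)$ per element and edge.

\item \emph{The lists} ($\cA$). Intersect~\eqref{eq:cover} with a child $P$. This
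shows that $x_P=x$ if $x\in P$, and $x_P=\max_{v\in C(x)}v_P$ otherwise. So the list
of $x$ is obtained by merging the lists of the $v\in C(x)$, keeping the largest label
for each child, and entering $x$ for the child that contains it. By
Lemma~\ref{lem:split}(b), this also costs $O(\sqrt s)$ per element and edge.

\item \emph{The tables} ($\cB$). Intersect~\eqref{eq:cover} with $\down y$. If
$y\in B$ is earlier than $x$, then $x\notin\down y$, so
$m_B(x,y)=m_B(y,x)=\max_{v\in C(x)}m_B(v,y)$. The entries on the right are already
known, as $v$ and $y$ are both earlier than $x$. Also $m_B(x,x)=x$. This costs $O(s)$
per element and edge.
\end{itemize}

An internal block thus takes $O(s^2)$ time, for a total of $O(n^2)$ by
Lemma~\ref{lem:depth}. A leaf takes $O(s^{5/2})$ time. The leaves are disjoint and
have size at most $t$, so together they take $O(nt^{3/2})$. Unless the root is a
leaf, the dictionary has between $n-1$ and $O(n^{3/2})$ keys from a universe of size
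$O(n^2)$, so it is built in $O(n^{3/2}\log n)$ time. The preprocessing time is
therefore $O(n^2+nt^{3/2})$, and the working space is $O(nt)$.

Taking $t=\sqrt n$, and building a second copy on the reversed order for joins,
completes the proof.

\begin{theorem}[Munro, Sandlund, and Sinnamon~\cite{MSS20}]\label{thm:main}
A lattice or partial lattice on $n$ elements can be stored in $O(n^{3/2})$ words so
that order tests take $O(1)$ time and meets and joins take $O(n^{3/4})$ time. The
structure can be built from the transitive reduction graph in $O(n^2)$ time.
\end{theorem}

Taking $t=n^c$ instead gives their tradeoff, with no further analysis.

\begin{corollary}\label{cor:tradeoff}
For every $c\in[\frac12,1]$, order tests in $O(1)$ time and meets and joins in
$O(n^{1-c/2})$ time can be supported with $O(n^{1+c})$ words of space and
$O(n^2+n^{1+3c/2})$ preprocessing time.
\end{corollary}

\section{Conclusions}

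The theorem of~\cite{MSS20} needs only one kind of block and one recursion, with
lists of representatives at the internal blocks and tables at the leaves. The
argument also shows where the exponent $3/4$ comes from: a query may visit about
$\sqrt n$ blocks that are slightly too large to tabulate, and spend about $n^{1/4}$
time in each. We do not settle the two questions raised in~\cite{MSS20}, namely
whether meets and joins can be found in $O(\sqrt n)$ time within the same space, and
whether the space can be lowered to $O(n^{3/2})$ bits.

\end{document}
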